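\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cok}{\mathrm{Cok}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{$PD_4$-complexes, 2-dimensional groups and duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $PD_4$-complex whose fundamental group $\pi$ has
$c.d.\pi\leq2$ is determined up to homotopy equivalence by $\pi$,
the orientation character, the $v_2$-type and the equivariant intersection
pairing. This was conjectured by Hillman.
When $\pi$ is a duality group of dimension $n\geq3$ we determine all marked
homotopy types with a given quadratic 2-type and a given image of the
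fundamental class in the homology of $\pi$.
There is just one if $n=4$ or $5$, they correspond to the elements of
$H_6(\pi;\mathbb{F}_2)$ if $n\geq6$, and there may be infinitely many if $n=3$.
\end{abstract}

\keywords{cohomological dimension, duality group, intersection pairing,
$PD_4$-complex, quadratic 2-type}

\subjclass{57P10}

\maketitle

A basic question about a $PD_4$-complex $X$ is how much of its homotopy type
can be recovered from its quadratic 2-type.
This consists of $\pi=\pi_1(X)$, the orientation character $w$,
the module $\Pi=\pi_2(X)$, the first $k$-invariant and the equivariant
intersection pairing.
By work of Hambleton and Kreck \cite{HK} and of Baues and Bleile \cite{BB},
the Postnikov 2-stage $P_2(X)$, the character $w$ and the image of $[X]$ in
$H_4(P_2(X);\Z^w)$ form a complete invariant.
The difficulty is to recognize this image,
up to the action of the self-equivalences of $P_2(X)$.

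Hillman \cite{Hi} studied the case $c.d.\pi\leq2$.
He reduced the problem to the minimal complexes,
those with trivial intersection pairing,
and conjectured that these are determined by $\pi$, $w$ and the Wu class $v_2$.
His main theorem \cite[Theorem 45]{Hi} confirms this when $\pi$ has one end
and the image of the symmetric square of $\Pi$ in
$\Z^w\otimes_{\Z[\pi]}\Gamma(\Pi)$ has no 2-torsion,
where $\Gamma$ is Whitehead's quadratic functor.
He verified the torsion condition for surface groups and solvable
Baumslag-Solitar groups, and observed that it can fail.
Free groups and semidirect products $F(r)\rtimes\Z$ were treated by other means
\cite{Hi04,Hi}.

Our first main result is that the conjecture holds for every finitely
presentable group with $c.d.\pi\leq2$ and every $w$.
Neither the torsion condition nor the restriction on ends is needed.
Theorem \ref{exact} says exactly which isomorphisms of second homotopy modules
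are induced by homotopy equivalences.
Theorem \ref{cd2} deduces the classification of all $PD_4$-complexes with such
groups, including those with $v_2(\wt X)\not=0$,
whose minimal models need not be unique.

Our second main result extends the analysis from 2-dimensional duality groups
to duality groups of all dimensions $n\geq3$.
Let $\M(X)$ be the set of homotopy types of $PD_4$-complexes marked by an
isomorphism of their quadratic 2-type with that of $X$,
which respects the images of the fundamental classes in $H_4(\pi;\Z^w)$.
Thus $\M(X)$ is a point exactly when all such isomorphisms are realized by
homotopy equivalences.
If $D$ is the dualizing module then Theorems \ref{dim3} and \ref{dim4} give
bijections
\[
\M(X)\cong
\begin{cases}
\Cok\bigl(H_2(\pi;\Z^w\otimes D\otimes D)\to
H_2(\pi;\Z^w\otimes(D\wedge D))\bigr)&\text{if }n=3,\\
H_6(\pi;\F)&\text{if }n\geq4.
\end{cases}
\]
In particular, these invariants classify $PD_4$-complexes whose fundamental
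group is a duality group of dimension 4 or 5, such as $\Z^4$ or $\Z^5$.
On the other hand, Theorem \ref{example} gives a group of dimension 3 for which
$\M(X)$ has infinitely many members with trivial Stiefel-Whitney classes.
Thus the bound $c.d.\pi\leq2$ in our realization theorem for isometries is best
possible.
(These are statements about marked complexes.
We do not decide when the underlying spaces of distinct members of $\M(X)$
are homotopy equivalent.)

The paper is arranged as follows.
The algebra is collected in \S1, and \S2 and \S3 set up the homotopy theory.
The central step is Theorem \ref{orbit} in \S4,
which finds the orbit of the fundamental class under the action of
$H^2(\pi;\Pi)$ on $P_2(X)$.
The idea of exploiting this action is Hillman's.
He lets it act on the second $k$-invariant,
and identifies twice the action with a cup product;
this is the source of his condition on 2-torsion.
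On the fundamental class the action is given by a cap product,
with no factor of 2, and is controlled by Poincar\'e duality.
Sections 5 and 6 treat the case $c.d.\pi\leq2$,
and answer several of the questions in \cite[\S20]{Hi}.
Sections 7--9 treat duality groups, and \S10 lists some open questions.

The closest earlier work on 2-dimensional groups, apart from \cite{Hi},
is that of Hambleton, Kreck and Teichner \cite{HKT}.
They obtain the finer classification up to $s$-cobordism,
but for closed oriented manifolds whose group has a finite aspherical 2-complex
and satisfies hypotheses on the Whitehead group and the surgery assembly maps.
We use none of these assumptions.
For $PD_3$-groups $D\wedge D=0$, and Theorem \ref{dim3} reduces to a result of
Hillman, Kasprowski, Powell and Ray \cite{HKPR},
who also treat many other 3-manifold groups.
For $PD_4$-groups the classification was known when the classifying map has
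degree $\pm1$ (see \cite{CH} and \cite[\S11]{Hi},
and \cite{Hi26} for free products); here the degree is arbitrary.
Pavlov \cite{Pa} has recently extended the regluing construction of \cite{HK}
to infinite groups, and used it to describe homotopy types over a fixed
Postnikov 2-stage as a subquotient of $\Z^w\otimes_{\Z[\pi]}\Gamma(\Pi)$,
under a lifting hypothesis.
The reduction in \S7 is close to his.
What is new in \S8 and \S9 is the computation of the groups that arise,
and of the action of the self-equivalences on them.

\section{modules and quadratic functors}

Throughout, $\pi$ is a finitely presentable group of finite cohomological
dimension, and hence torsion free, and $w:\pi\to\{\pm1\}$ is a homomorphism.
The ring $\Lambda=\Z[\pi]$ has the involution $\bar g=w(g)g^{-1}$,
which we use to convert right modules into left modules.
Let $A^\dagger=\overline{Hom_\Lambda(A,\Lambda)}$ and
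$E^i\Z=\overline{H^i(\pi;\Lambda)}$.
Unadorned tensor products are over $\Z$, and have the diagonal action.
We write
\[
A_\pi=\Z^w\otimes_\Lambda A,\qquad A\otimes_\pi A'=(A\otimes A')_\pi,\qquad
H_p^w(\pi;A)=Tor_p^\Lambda(\Z^w,A),
\]
while $A^\pi$ is the subgroup of elements fixed by $\pi$.
We identify $A\otimes_\pi\Lambda$ with $A$ by $a\otimes r\mapsto\bar ra$.
If $P$ is projective then $P\otimes_\pi-$ is exact,
and $H^w_p(\pi;P\otimes A)=0$ for all $A$ and all $p>0$.

Let $\gamma:A\to\Gamma(A)$ be the universal quadratic function \cite{Wh},
and let $A\odot A$ and $A\wedge A$ be the symmetric and exterior squares.
Let $\tau$ be the transposition of $A\otimes A$, and define
$S:A\otimes A\to\Gamma(A)$, $T:\Gamma(A)\to A\otimes A$ and
$q:\Gamma(A)\to A/2A$ by
\[
S(a\otimes b)=\gamma(a+b)-\gamma(a)-\gamma(b),\qquad
T\gamma(a)=a\otimes a,\qquad q\gamma(a)=a+2A.
\]
The same letters denote the maps induced on coinvariants.
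Then $TS=1+\tau$, the kernel of $q$ is the image of $S$, and
$\Gamma(A\oplus A')=\Gamma(A)\oplus S(A\otimes A')\oplus\Gamma(A')$.
If $A$ is torsion free there are natural exact sequences
\begin{gather}
0\to A\odot A\to\Gamma(A)\xrightarrow{q}A/2A\to0,\label{s1}\\
0\to\Gamma(A)\xrightarrow{T}A\otimes A\to A\wedge A\to0,\label{s2}\\
0\to A\wedge A\to A\otimes A\to A\odot A\to0,\label{s3}
\end{gather}
where the first maps in (\ref{s1}) and (\ref{s3}) are induced by $S$ and
$1-\tau$.
If $p:P\to A'$ is an epimorphism of torsion free groups with kernel $A$
there are also the Koszul sequences
\begin{gather}
0\to\Gamma(A)\to\Gamma(P)\to P\otimes A'\to A'\wedge A'\to0,\label{k1}\\
0\to A\wedge A\to P\wedge P\to P\otimes A'\to A'\odot A'\to0,\label{k2}\\
0\to A\otimes A\to P\otimes P\to(P\otimes A')^2\to A'\otimes A'\to0.\label{k3}
\end{gather}
Their middle maps are $\gamma(a)\mapsto a\otimes pa$,
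$a\wedge b\mapsto a\otimes pb-b\otimes pa$ and
$a\otimes b\mapsto(a\otimes pb,b\otimes pa)$, respectively.
The last maps of (\ref{k1}) and (\ref{k2}) are induced by $p\otimes1$,
and that of (\ref{k3}) is
$(a\otimes d,b\otimes d')\mapsto pa\otimes d-d'\otimes pb$.
Exactness of these six standard sequences may be checked with bases when the
groups are finitely generated, and follows in general by taking direct limits.

The next lemma is essentially \cite[Lemma 2.2]{HK}.

\begin{lemma}\label{proj}
If $P$ is a projective $\Lambda$-module then so are $\Gamma(P)$, $P\wedge P$
and $P\odot P$, and $T:\Gamma(P)_\pi\to P\otimes_\pi P$ is injective.
\end{lemma}

\begin{proof}
Functors preserve retracts, so we may assume that $P$ has a $\Z$-basis on which
$\pi$ acts freely.
As $\pi$ has no element of order 2, it also acts freely on unordered pairs of
basis elements. Hence the three modules are free.
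It follows that (\ref{s2}) splits over $\Lambda$ when $A=P$.
\end{proof}

\begin{lemma}\label{six}
Let $0\to J\to C_2\to C_1\to C_0\xrightarrow{\varepsilon}\Z\to0$ be exact,
with each $C_i$ projective. Then
$\Ker(\Gamma(J)_\pi\to\Gamma(C_2)_\pi)\cong H_6(\pi;\F)$, and
$H_p^w(\pi;\Gamma(J))\cong H_{p+6}(\pi;\F)$ for $p>0$.
\end{lemma}

\begin{proof}
Let $Z_0=\Ker(\varepsilon)$ and $Z_1=\Ker(C_1\to C_0)$.
Since $C_0\cong Z_0\oplus\Z$ as an abelian group, the map
$C_0\odot C_0\to C_0$ given by
$a\odot b\mapsto\varepsilon(a)b+\varepsilon(b)a$ has kernel $Z_0\odot Z_0$
and cokernel $\F$.
Splicing this with (\ref{k2}) for $C_1\to Z_0$ and (\ref{k1}) for $C_2\to Z_1$
gives an exact sequence
\[
0\to\Gamma(J)\to\Gamma(C_2)\to C_2\otimes Z_1\to C_1\wedge C_1\to
C_1\otimes Z_0\to C_0\odot C_0\to C_0\to\F\to0.
\]
The six middle terms are projective, and the lemma follows by dimension
shifting.
\end{proof}

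The group $\pi$ is an {\it $n$-dimensional duality group} if it is of type $FP$,
$E^i\Z=0$ for $i\not=n$ and $D=E^n\Z$ is torsion free \cite[\S VIII.10]{Br}.
The following observation goes back to Farrell \cite{Fa}.

\begin{lemma}\label{farrell}
If $\pi$ is an $n$-dimensional duality group and $D^\pi\not=0$ then $\pi$ is a
$PD_n$-group with orientation character $w$.
\end{lemma}

\begin{proof}
The ring $\Q[\pi]$ has global dimension at most $n$,
so $Ext^n_{\Q[\pi]}(-,\Q[\pi])$ takes monomorphisms to epimorphisms.
It interchanges $\Q$ and $\Q\otimes D$, up to conjugation,
as we see by dualizing a finite projective resolution of $\Z$ twice.
A nonzero element of $D^\pi$ gives a monomorphism $\Q\to\Q\otimes D$,
and hence an epimorphism $\Q\to\Q\otimes D$.
Thus $D$ has rank 1, and $\pi$ acts trivially on it.
Since $D$ is a finitely generated module, it is infinite cyclic.
\end{proof}

\section{postnikov stages}

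All spaces and maps are based.
If $Y$ has fundamental group $\pi$ we let $c:Y\to K=K(\pi,1)$ be the
classifying map, and write $H^w_p(Y;A)=H_p(C_*(\wt Y)\otimes_\pi A)$ and
$H_p^w(Y)=H^w_p(Y;\Z)$.
Let $\Pi=\pi_2(Y)$. The spectral sequences of the universal covering give exact
sequences
\begin{gather}
0\to H^2(\pi;A)\xrightarrow{c^*}H^2(Y;A)\xrightarrow{ev}Hom_\Lambda(\Pi,A),
\label{ev}\\
H_3^w(\pi;A)\to\Pi\otimes_\pi A\xrightarrow{j}H^w_2(Y;A)\xrightarrow{c_*}
H_2^w(\pi;A)\to0.\label{hopf}
\end{gather}
We abbreviate $ev(u)(a)$ to $u(a)$.

Now let $c:B\to K$ be a fibration with fibre $K(\Pi,2)$.
Then $H_3(\wt B)=0$ and $H_4(\wt B)=\Gamma(\Pi)$,
where $\gamma(a)$ is the image of $[\mathbb{CP}^2]$ under a map
$\mathbb{CP}^2\to\wt B$ whose restriction to $S^2$ represents $a$ \cite{Wh}.
Let $i:\Gamma(\Pi)_\pi\to H_4^w(B)$ be induced by the covering projection.
Naturality of the cap product gives
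\begin{equation}\label{cap}
u\cap i\gamma(a)=j(a\otimes u(a)),\qquad
\text{for all }u\in H^2(B;A)\text{ and }a\in\Pi.
\end{equation}

\begin{lemma}\label{H4}
If $c.d.\pi\leq4$ and $H_3^w(\pi;\Pi)=0$ there is an exact sequence
\[
0\to\Gamma(\Pi)_\pi\xrightarrow{i}\Ker\bigl(H_4^w(B)\to H_4^w(K)\bigr)
\xrightarrow{\rho}H_2^w(\pi;\Pi)\to0,
\]
which is natural for maps over $K$.
If $c.d.\pi\leq2$ then $z\in H_4^w(B)$ is in the image of $i$ if and only if
$c^*u\cap z=0$ for all $u\in H^2(\pi;\Lambda)$.
\end{lemma}

\begin{proof}
In the spectral sequence $H^w_p(\pi;H_q(\wt B))\Rightarrow H^w_{p+q}(B)$
the rows $q=1$ and $q=3$ vanish, and so do $E^2_{5,0}$ and $E^2_{3,2}$.
Hence no nonzero differential meets $E_{0,4}$ or $E_{2,2}$,
and we obtain the sequence.

The spectral sequence is compatible with cap products by classes from $K$, so
$c^*u\cap z=\pm u\cap\rho(z)$ in $H^w_2(B;\Lambda)=\Pi$.
If $c.d.\pi\leq2$ then $\Z$ has a finitely generated projective resolution
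$P_*$ of length 2.
The cycles in $P_2\otimes_\pi\Pi=Hom_\Lambda(P_2^\dagger,\Pi)$ are the
homomorphisms which vanish on the image of $P_1^\dagger$.
Thus cap product gives an isomorphism
\begin{equation}\label{top}
H_2^w(\pi;\Pi)\cong Hom_\Lambda(E^2\Z,\Pi),
\end{equation}
and the second assertion follows.
\end{proof}

Let $L\to K$ be the fibration with fibre $K(\Pi,2)$, the same action of $\pi$
on $\Pi$, and a section.
We use the following standard facts (see \cite{Ts} and \cite[\S3]{Hi}).
We may take $L$ to be a bundle of abelian groups over $K$,
and $B$ to be a principal $L$-bundle, with action $m:L\times_KB\to B$.
The map $m$ induces the addition $\Pi\oplus\Pi\to\Pi$.
There is a class $\iota\in H^2(L;\Pi)$ with $ev(\iota)=id_\Pi$ such that
$g\mapsto g^*\iota$ identifies homotopy classes of maps $g:Y\to L$ over $K$
with $H^2(Y;\Pi)$.
For $\theta\in H^2(\pi;\Pi)$ let $s_\theta$ be a section of $L$ with
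$s_\theta^*\iota=\theta$, and let
\[
h_\theta=m\circ(s_\theta c,id_B):B\to B.
\]
This defines an action of $H^2(\pi;\Pi)$ on $B$, up to homotopy.
Every self-map of $B$ over $K$ has the form $m\circ(g,id_B)$.
Hence, by (\ref{ev}), the $h_\theta$ represent precisely the self-equivalences
of $B$ which induce the identity on $\pi$ and on $\Pi$.
Finally, isomorphisms of $\pi_1$ and $\pi_2$ which preserve the first
$k$-invariant $k_1\in H^3(\pi;\Pi)$ are induced by homotopy equivalences of
Postnikov 2-stages \cite{MW}.

\section{$PD_4$-complexes and intersection pairings}

Let $X$ be a finitely dominated $PD_4$-complex with fundamental group $\pi$,
orientation character $w$ and a chosen fundamental class $[X]\in H_4^w(X)$.
The chain complex of $\wt X$ is chain homotopy equivalent to a complex $C_*$ of
finitely generated projective modules, concentrated in degrees 0 to 4
\cite{Wa67}.
Let $\Pi=\pi_2(X)$ and $\mu_X=c_*[X]\in H_4^w(K)$.
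Let $f:X\to B=P_2(X)$ be the 3-connected map to the Postnikov 2-stage,
and let $x=f_*[X]$.
We use $f$ to identify the homology and cohomology of $X$ and $B$ in degrees
$\leq2$.

\begin{theorem}[{\cite[Theorem 3.1 and Corollary 3.2]{BB}}]\label{BB}
Let $Y$ be a $PD_4$-complex and $f':Y\to B$ a $3$-connected map such that
$f'^*w=w_1(Y)$ and $f'_*[Y]=x$.
Then there is a homotopy equivalence $h:X\to Y$ with $h_*[X]=[Y]$ such that
$f'h$ and $f$ induce the same maps on $\pi_1$ and $\pi_2$.\qed
\end{theorem}

The intersection pairing $\lambda=\lambda_X:\Pi\times\Pi\to\Lambda$ is given by
$\lambda(a,u\cap[X])=u(a)$, for $u\in H^2(X;\Lambda)$.
It is linear in the first variable, and $\lambda(b,a)=\overline{\lambda(a,b)}$.
Let $\wt\lambda(b)=\lambda(-,b)$, and let $e_X(u)=c^*u\cap[X]$ for
$u\in E^2\Z$. There is an exact sequence (see \cite[\S4]{Hi})
\begin{equation}\label{four}
0\to E^2\Z\xrightarrow{e_X}\Pi\xrightarrow{\wt\lambda}\Pi^\dagger\to E^3\Z\to0.
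\end{equation}

Each $y\in\Pi\otimes_\pi\Pi$ determines an endomorphism $y^\sharp$ of $\Pi$,
which is additive in $y$ and is given by
$(a\otimes b)^\sharp(z)=\lambda(z,a)b$.
Clearly $y^\sharp$ factors through a free module.
The two groups which govern the classification are
\[
N=\{y\in\Pi\otimes_\pi\Pi\mid y^\sharp=0\}\quad\text{and}\quad
R=\{\delta\in\Gamma(\Pi)_\pi\mid\wt\lambda\circ(T\delta)^\sharp=0\}.
\]
Since $\lambda(y^\sharp z,z')=\lambda(z,(\tau y)^\sharp z')$,
we have $S(N)\leq R$.
If $\wt\lambda$ is injective then $\tau N=N$ and $R=T^{-1}(N)$.

\begin{lemma}\label{NR}
\begin{enumerate}
\item An element $y\in\Pi\otimes_\pi\Pi$ is in $N$ if and only if
$j(y)=c^*\theta\cap x$ for some $\theta\in H^2(\pi;\Pi)$.
\item If $\delta\in\Gamma(\Pi)_\pi$ and $u\in H^2(B;\Lambda)$ then
$u\cap(x+i\delta)=(1+(T\delta)^\sharp)(u\cap x)$.
\item If $Y$ is a $PD_4$-complex with a $3$-connected map to $B$ which
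respects $w$ and carries $[Y]$ to $x+i\delta$,
then $\lambda_Y=\lambda_X$ on $\Pi$ if and only if $\delta\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b\in\Pi$, and let $u_a\in H^2(X;\Lambda)$ be Poincar\'e dual to
$a=j(a\otimes1)$.
The change of coefficients $r\mapsto rb$ takes $u_a$ to the Poincar\'e dual
$u\in H^2(X;\Pi)$ of $j(a\otimes b)$, and $u(z)=\lambda(z,a)b$.
Hence the Poincar\'e dual of $j(y)$ has image $y^\sharp$ under $ev$,
for every $y$, and (1) follows from (\ref{ev}).

If $u\in H^2(B;\Lambda)$ then
$u\cap i\gamma(a)=\overline{u(a)}a=\lambda(u\cap x,a)a$, by (\ref{cap}).
This gives (2).
In the situation of (3) it follows that $1+(T\delta)^\sharp$ is an automorphism
and $\wt\lambda_Y\circ(1+(T\delta)^\sharp)=\wt\lambda_X$, which gives (3).
\end{proof}

\begin{lemma}\label{dualproj}
If $\pi$ is of type $FP$ and $c.d.\pi\leq3$ then $\Pi^\dagger$ is finitely
generated and projective.
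\end{lemma}

\begin{proof}
The module $J=\Ker(C_2\to C_1)$ is finitely generated and projective,
by Schanuel's Lemma, and $\Pi=\Cok(C_3\to J)$.
Since $H^3(X;\Lambda)=0$ and $\overline{H^4(X;\Lambda)}\cong\Z$, the sequence
$0\to\Pi^\dagger\to J^\dagger\to C_3^\dagger\to C_4^\dagger\to\Z\to0$
is exact. Now apply Schanuel's Lemma again.
\end{proof}

\section{orbits of the fundamental class}

\begin{theorem}\label{orbit}
Suppose that $c.d.\pi\leq4$, $H_3^w(\pi;\Pi)=0$ and $\mu_X=0$.
Then the orbit of $x$ under $H^2(\pi;\Pi)$ is $x+iS(N)$.
\end{theorem}

\begin{proof}
Let $B'=L\times_KB$, with projections $p_L$ and $p_B$.
Then $\pi_2(B')=\Pi\oplus\Pi$, and Lemma \ref{H4} applies to $L$, $B$ and $B'$.
Given $\theta\in H^2(\pi;\Pi)$, let
\[
z=(s_\theta c,id_B)_*x-(s_0c,id_B)_*x\in H_4^w(B').
\]
Then $m_*z=h_{\theta*}x-x$, while $p_{B*}z=0$ and
$p_{L*}z=s_{\theta*}\mu_X-s_{0*}\mu_X=0$.
Hence $c_*z=0$, and both components of $\rho(z)\in H_2^w(\pi;\Pi\oplus\Pi)$
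vanish. Therefore $z=i\zeta$ for some $\zeta\in\Gamma(\Pi\oplus\Pi)_\pi$.
Since $i$ is injective for $L$ and for $B$, the components of $\zeta$ in the
two copies of $\Gamma(\Pi)_\pi$ are 0. Thus
\[
z=\sum_k iS\bigl((0,a_k)\otimes(b_k,0)\bigr),
\]
for some $a_k,b_k\in\Pi$. Let $y=\sum a_k\otimes b_k\in\Pi\otimes_\pi\Pi$.
Since $m$ induces addition on $\pi_2$,
\[
h_{\theta*}x=x+iS(y).
\]

We identify $y$ by computing $p_{B*}(p_L^*\iota\cap z)\in H_2^w(B;\Pi)$ in two
ways. By the definition of $z$ and the projection formula it is
$c^*\theta\cap x$.
By (\ref{cap}) we have
$u\cap iS(a\otimes b)=j(a\otimes u(b)+b\otimes u(a))$,
and $p_L^*\iota$ takes the values $0$ on $(0,a_k)$ and $b_k$ on $(b_k,0)$.
So it is also $j(y)$. Thus
\[
j(y)=c^*\theta\cap x.
\]
This equation determines $y$, since $j$ is injective by (\ref{hopf}).
By part (1) of Lemma \ref{NR}, $y$ lies in $N$,
and every element of $N$ arises from some $\theta$.
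\end{proof}

\section{groups of cohomological dimension at most 2}

In this section and the next $c.d.\pi\leq2$, and $\pi$ may have any number of
ends. Then $k_1(X)=0$, and the hypotheses of Theorem \ref{orbit} hold.

We identify $E=E^2\Z$ with the radical of $\lambda$, by means of $e_X$.
If $P_*$ is a finitely generated projective resolution of $\Z$ of length 2 then
$E^\dagger=\Ker(P_2\to P_1)=0$.
It follows from (\ref{four}) and Lemma \ref{dualproj} that
\[
\Pi=E\oplus P,
\]
where $P$ is finitely generated and projective, and $\lambda$ is nonsingular
on $P$. (Compare \cite[Theorem 32]{Hi}.)
The complement $P$ is not canonical.
Let $\lambda_X^{red}$ be the nonsingular pairing induced on $\Pi/E$.

The Wu class $v_2=v_2(X)$ satisfies $v_2\cup c^*u=c^*(u^2)=0$ for all
$u\in H^2(\pi;\F)$, and so $c_*(v_2\cap[X])=0$.
By (\ref{hopf}) there is a unique element
\[
\xi_X\in\Pi\otimes_\pi\F\qquad\text{such that}\qquad j(\xi_X)=v_2\cap[X].
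\]
It is characterized by the equations $\langle u^2,[X]\rangle=u(\xi_X)$,
for $u\in H^2(X;\F)$.

If $X$ and $Y$ both have fundamental group $\pi$ and orientation character $w$
we say that $h:X\to Y$ is an {\it equivalence over $\pi$} if it is a homotopy
equivalence, $\pi_1(h)=id_\pi$ and $h_*[X]=[Y]$.

\begin{theorem}\label{exact}
Let $X$ and $Y$ be $PD_4$-complexes with fundamental group $\pi$ and
orientation character $w$, where $c.d.\pi\leq2$.
An isomorphism of modules $\beta:\pi_2(X)\to\pi_2(Y)$ is induced by an
equivalence over $\pi$ if and only if $\beta$ is an isometry,
$\beta e_X=e_Y$ and $\beta(\xi_X)=\xi_Y$.
\end{theorem}

\begin{proof}
The conditions are necessary, by naturality. Suppose that they hold.
Since the first $k$-invariants are 0, there is a 3-connected map $f':Y\to B$
which induces $id_\pi$ and $\beta^{-1}$. Let $x'=f'_*[Y]$.

Since $\beta e_X=e_Y$, we have $c^*u\cap(x'-x)=0$ for all
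$u\in H^2(\pi;\Lambda)$.
Hence $x'=x+i\delta$ for some $\delta\in\Gamma(\Pi)_\pi$, by Lemma \ref{H4}.
Write
\[
\delta=\delta_E+S(y)+\delta_P,\qquad\text{with }\delta_E\in\Gamma(E)_\pi,\
y\in E\otimes_\pi P\text{ and }\delta_P\in\Gamma(P)_\pi.
\]

Since $\beta$ is an isometry, $\delta\in R$, by Lemma \ref{NR}.
Now $\wt\lambda\circ(a\otimes b)^\sharp=0$ if $a$ or $b$ is in $E$,
and so $\wt\lambda\circ(T\delta_P)^\sharp=0$.
As $\lambda$ is nonsingular on the finitely generated projective module $P$,
the operation $\sharp$ gives an isomorphism
$P\otimes_\pi P\cong End_\Lambda(P)$, and $\wt\lambda|_P$ is injective.
Therefore $T\delta_P=0$, and $\delta_P=0$ by Lemma \ref{proj}.

If $u\in H^2(B;\F)$ then $\langle u^2,i\gamma(a)\rangle=u(a)^2=u(a)$,
by (\ref{cap}), and so $\langle u^2,x'\rangle=u(\xi_X+q(\delta))$.
Hence $\beta^{-1}(\xi_Y)=\xi_X+q(\delta)$, and the third condition gives
$q(\delta_E)=q(\delta)=0$.
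As coinvariants are right exact, $\delta_E\in S(E\otimes_\pi E)$.

Thus $\delta\in S(E\otimes_\pi\Pi)\leq S(N)$.
By Theorem \ref{orbit} there is a $\theta$ such that $h_{\theta*}x=x'$,
and Theorem \ref{BB} applies to the map $h_{-\theta}f':Y\to B$.
\end{proof}

We next express $\xi_X$ in more familiar terms.
Let $\varepsilon_2:\Lambda\to\F$ be the augmentation {\it mod} 2.
A pairing $\lambda$ is {\it even} if $\varepsilon_2\lambda(a,a)=0$ for all $a$,
and is {\it odd} otherwise.
Since $H^2(\pi;-)$ is right exact, $E\otimes_\pi\F\cong H^2(\pi;\F)$,
and $j$ carries $V\in H^2(\pi;\F)$ to $c^*V\cap[X]$.
A choice of complement $P$ thus gives a decomposition
\[
\xi_X=(V,\xi_P)\in H^2(\pi;\F)\oplus(P\otimes_\pi\F).
\]
Taking $u$ to be the reduction of the Poincar\'e dual of $a\in P$ in the
equation $\langle u^2,[X]\rangle=u(\xi_X)$, we find that
\begin{equation}\label{char}
\varepsilon_2\lambda(a,a)=\varepsilon_2\lambda(\xi_P,a).
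\end{equation}
The form $\varepsilon_2\lambda$ on $P\otimes_\pi\F$ is nonsingular,
so $\xi_P$ is determined by $\lambda|_P$.
Moreover, $\lambda$ is even if and only if $\xi_P=0$,
that is, if and only if $v_2(X)\in c^*H^2(\pi;\F)$.
In this case $v_2(X)=c^*V$, and we write $V=V_X$.
(The odd case is $v_2$-type I of \cite{Hi}.
In the even case the orbit of $V_X$ under the automorphisms of $(\pi,w)$ is the
refined $v_2$-type.)

\begin{theorem}\label{cd2}
Let $\pi$ be a finitely presentable group with $c.d.\pi\leq2$,
and let $X$ and $Y$ be $PD_4$-complexes with fundamental group $\pi$ and
orientation character $w$.
An isometry $\lambda_X^{red}\cong\lambda_Y^{red}$ is induced by an equivalence
over $\pi$ if and only if either the pairings are odd,
or they are even and $V_X=V_Y$.
\end{theorem}

\begin{proof}
Necessity is clear.
Choose splittings $\pi_2(X)=E\oplus P$ and $\pi_2(Y)=E\oplus P'$,
and let $\xi_X=(V,\xi_P)$ and $\xi_Y=(V',\xi_{P'})$.
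We may regard the given isometry as a map $\beta_0:P\to P'$,
and then $\beta_0(\xi_P)=\xi_{P'}$, by (\ref{char}).
For any homomorphism $\phi:P\to E$ the map
$\beta(e,a)=(e+\phi(a),\beta_0(a))$ is an isometry such that
$\beta e_X=e_Y$, and
\[
\beta(\xi_X)=(V+\phi(\xi_P),\xi_{P'}).
\]
In the even case we take $\phi=0$.
In the odd case $\xi_P\not=0$, so some linear map
$P\otimes_\pi\F\to E\otimes_\pi\F$ sends $\xi_P$ to $V'-V$.
Since $P$ is projective this map is induced by a homomorphism $\phi$.
In each case Theorem \ref{exact} applies to $\beta$.
\end{proof}

We recall two existence results of Hillman.
A complex $Z$ is {\it minimal} if $\lambda_Z=0$.
For each $w$ and $V\in H^2(\pi;\F)$ there is a minimal $Z$ with $V_Z=V$.
(This is \cite[Theorem 34]{Hi} if $c.d.\pi=2$. If $\pi$ is free we may take a
connected sum of $S^3$-bundles over $S^1$.)
Given such a $Z$, each nonsingular $w$-hermitean pairing on a finitely generated
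projective module is $\lambda_X^{red}$ for some $X$ with a 2-connected degree-1
map to $Z$ \cite[Theorem 22]{Hi}.
If the pairing is even then $V_X=V_Z$, since the relation
$u^2=c^*V_X\cup u$ passes from $X$ to $Z$.
Together with Theorem \ref{cd2}, these complete the classification.

\begin{cor}\label{list}
The homotopy types of $PD_4$-complexes with fundamental group $\pi$,
where $c.d.\pi\leq2$, correspond bijectively to the equivalence classes of the
following data: a homomorphism $w:\pi\to\{\pm1\}$,
a nonsingular $w$-hermitean pairing on a finitely generated projective
$\Z[\pi]$-module and, if the pairing is even, a class $V\in H^2(\pi;\F)$.
The equivalence is generated by isometry, the action of $Aut(\pi)$ and change
of sign of the pairing.\qed
\end{cor}

\section{minimal models}

A {\it minimal model} for $X$ is a minimal complex $Z$ which is the target of a
2-connected degree-1 map from $X$.
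Part (1) of the next result is the conclusion of \cite[Theorem 45]{Hi},
without its hypotheses on ends and 2-torsion, and answers Question 11 of
\cite[\S20]{Hi}.
Part (3) answers Question 3 for these groups, and part (4) answers Question 2.

\begin{cor}\label{minimal}
Let $\pi$ be a finitely presentable group with $c.d.\pi\leq2$,
and let $Z$ be a minimal $PD_4$-complex with fundamental group $\pi$ and
orientation character $w$. Then
\begin{enumerate}
\item the homotopy type of $Z$ is determined by $\pi$, $w$ and its refined
$v_2$-type;
\item if there is a finite $2$-dimensional $K(\pi,1)$-complex then $Z$ is
homotopy equivalent to a closed smooth $4$-manifold;
\item if $\pi=G_1*G_2$ then $Z\simeq Z_1\#Z_2$, where $Z_k$ is minimal and
$\pi_1(Z_k)\cong G_k$;
\item $Z$ is a minimal model for every $PD_4$-complex $X$ with the same $\pi$
and $w$ and with odd intersection pairing.
\end{enumerate}
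\end{cor}

\begin{proof}
Part (1) is the case $\lambda=0$ of Theorem \ref{cd2}.
If $\pi$ is free then (2) and (3) follow at once.
If $c.d.\pi=2$ then a complex is minimal if and only if its Euler
characteristic is $2\chi(\pi)$ \cite[Theorem 32]{Hi}.
For (2), take a 5-dimensional thickening of the 2-complex with $w_1=w$ and
$w_2=V_Z+w^2$, as in \cite[\S3]{HKT} and \cite[\S13]{Hi}.
Its boundary $M$ has $\chi(M)=2\chi(\pi)$ and $V_M=V_Z$, so $M\simeq Z$.
For (3), let $Z_k$ be a minimal complex realizing the restrictions of $w$ and
$V_Z$ to $G_k$. Then $\chi(Z_1\#Z_2)=2\chi(G_1)+2\chi(G_2)-2=2\chi(\pi)$,
and again (1) applies.
For (4), there is a complex $X'$ with minimal model $Z$ and
$\lambda_{X'}^{red}\cong\lambda_X^{red}$, and $X'\simeq X$ by
Theorem \ref{cd2}.
\end{proof}

Question 9 of \cite[\S20]{Hi} also has a positive answer.
It concerns 4-complexes $Y$ such that $\pi$ is a 2-dimensional duality group,
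$\pi_2(Y)=E$ and $H_q(\wt Y)=0$ for $q>2$.
By \cite[Theorem 37]{Hi}, $Y$ is finitely dominated, $H_4^w(Y)\cong\Z$,
and a generator gives duality isomorphisms except perhaps in degree 2.
Now $H_4^w(Y)\cong H_2^w(\pi;E)\cong End_\Lambda(E)$, by (\ref{top}),
and this isomorphism takes a class to its cap product with
$\overline{H^2(Y;\Lambda)}=E$.
The identity of $E$ is a multiple of the image of a generator,
so this image is an automorphism. Hence $Y$ is a $PD_4$-complex.

\section{reduction}

A {\it marking} of a $PD_4$-complex $Y$ (with a chosen fundamental class) by $X$
is a pair of compatible isomorphisms $\pi_1(Y)\cong\pi$ and $\pi_2(Y)\cong\Pi$
which carry $w_1(Y)$, $k_1(Y)$, $\lambda_Y$ and $\mu_Y$ to $w$, $k_1(X)$,
$\lambda_X$ and $\mu_X$.
Two marked complexes are equivalent if there is a homotopy equivalence between
them which preserves the markings and the fundamental classes.
Let $\M(X)$ be the set of equivalence classes.

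The construction in the last paragraph of the next proof is due to Hambleton
and Kreck \cite{HK} for finite groups, and to Pavlov \cite{Pa} in general.

\begin{theorem}\label{reduce}
Suppose that $E^q\Z=0$ for $q\leq2$.
Then $i$ is injective, and $\M(X)$ is in bijection with the set of orbits of
$H^2(\pi;\Pi)$ on $x+i(R)$.
\end{theorem}

\begin{proof}
Each marking of a complex $Y$ is induced by a 3-connected map $f':Y\to B$,
which is unique up to composition with the maps $h_\theta$.
By Theorem \ref{BB}, the orbit of $x'=f'_*[Y]$ is a complete invariant of the
marked complex.
We must show that the classes $x'$ which occur are those in $x+i(R)$.

Poincar\'e duality gives $H_3(\wt X)=H_4(\wt X)=0$.
Hence $H_q(\wt B,\wt X)$ is 0 for $q\leq3$ and is $\Gamma(\Pi)$ for $q=4$,
and so the composite $\Gamma(\Pi)_\pi\to H_4^w(B)\to H_4^w(B,X)$ is an
isomorphism.
The map from $C_*(\wt X)$ to the truncation of $C_*(\wt B)$ which kills its
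homology above degree 2 is a homology isomorphism.
Therefore $C_*(\wt X)$ is a homotopy retract of $C_*(\wt B)$,
and $x$ has infinite order. Thus
\[
H_4^w(B)=\Z x\oplus i\Gamma(\Pi)_\pi,
\]
and $i$ is injective.
The same holds for $x'$, so $x'=\pm x+i\delta$ for some $\delta$.

Suppose that $x'=-x+i\delta$.
Since $\wt\lambda_Y=\wt\lambda_X$, and this map is injective by (\ref{four}),
we have $u\cap x'=u\cap x$ for all $u\in H^2(B;\Lambda)$.
Then $2\,id_\Pi=(T\delta)^\sharp$, by Lemma \ref{NR}.
This map factors through a free module, and so $2H_2^w(\pi;\Pi)=0$.
On the other hand $\mu_X=\mu_Y=-\mu_X$.
The spectral sequence of the universal covering gives an exact sequence
\begin{equation}\label{gysin}
H_5^w(K)\to H_2^w(\pi;\Pi)\to H_4^w(X)\to H_4^w(K),
\end{equation}
so $2[X]$ is the image of an element of $H_2^w(\pi;\Pi)$, of infinite order.
This is a contradiction.
Hence $x'=x+i\delta$, and $\delta\in R$ by Lemma \ref{NR}.

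Conversely, let $\delta\in R$.
We may assume that $X=X_o\cup_\varphi e^4$, where $X_o$ is 3-dimensional and
the 4-cell represents $[X]$ \cite{Wa67}.
Lift $\delta$ to $\Gamma(\Pi)$, and let $\psi$ be the image of this lift under
\[
\Gamma(\Pi)=H_4(\wt B)\to H_4(\wt B,\wt X_o)\cong\pi_4(B,X_o)\cong\pi_3(X_o).
\]
Let $Y=X_o\cup_{\varphi+\psi}e^4$.
As $\psi$ has trivial Hurewicz image in $H_3(\wt X_o)$,
the cellular chain complexes of $\wt X$ and $\wt Y$ are the same.
In particular, $Y$ is finitely dominated \cite{Wa66},
and its 4-cell defines a class $[Y]\in H_4^w(Y)$.
The map $f|_{X_o}$ extends to a 3-connected map $Y\to B$.
This sends $[Y]$ to $x+i\delta$, since $H_4^w(B)\to H_4^w(B,X_o)$ is injective.
Consider cap product with $[Y]$ on $H^q(Y;\Lambda)$.
If $q=0$, 1 or 3 its source and target are 0.
If $q=4$ it is evaluation on the 4-cell, as for $X$.
If $q=2$ it is the duality isomorphism of $X$ followed by $1+(T\delta)^\sharp$,
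and $(T\delta)^\sharp=0$ since $\wt\lambda$ is injective.
Thus $Y$ is a $PD_4$-complex, with $\lambda_Y=\lambda_X$ and $\mu_Y=\mu_X$.
\end{proof}

\section{3-dimensional duality groups}

\begin{theorem}\label{dim3}
Let $X$ be a $PD_4$-complex whose fundamental group $\pi$ is a $3$-dimensional
duality group, and let $D=E^3\Z$. Then $\M(X)$ is in bijection with
\[
\Theta(\pi,w)=\Cok\bigl(H_2^w(\pi;D\otimes D)\to H_2^w(\pi;D\wedge D)\bigr).
\]
\end{theorem}

\begin{proof}
By (\ref{four}) and Lemma \ref{dualproj} there is an exact sequence
\[
0\to\Pi\xrightarrow{\wt\lambda}P\to D\to0,
\]
where $P=\Pi^\dagger$ is finitely generated and projective.
Hence $H_3^w(\pi;\Pi)\cong H_4^w(\pi;D)=0$, and $\mu_X=0$ since $c.d.\pi=3$.
Theorems \ref{orbit} and \ref{reduce} now give $\M(X)\cong R/S(N)$.

The natural map $\Pi^\dagger\otimes_\pi P\to Hom_\Lambda(\Pi,P)$ is an
isomorphism, and it sends $(\wt\lambda\otimes\wt\lambda)(y)$ to
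$\wt\lambda\circ y^\sharp$.
Using Lemma \ref{proj} for the second equality, we obtain
\[
N=\Ker(\Pi\otimes_\pi\Pi\to P\otimes_\pi P)\quad\text{and}\quad
R=\Ker(\Gamma(\Pi)_\pi\to\Gamma(P)_\pi).
\]
The sequences (\ref{k3}) and (\ref{k1}) for $P\to D$ form a commutative diagram
\[
\begin{array}{ccccccccc}
0\to&\Pi\otimes\Pi&\to&P\otimes P&\to&(P\otimes D)^2&\to&D\otimes D&\to0\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow&\\
0\to&\Gamma(\Pi)&\to&\Gamma(P)&\to&P\otimes D&\to&D\wedge D&\to0
\end{array}
\]
in which the vertical maps are $S$, $S$, addition and the natural epimorphism.
The four middle modules have no homology in positive degrees.
Dimension shifting therefore identifies $S:N\to R$ with
$H_2^w(\pi;D\otimes D)\to H_2^w(\pi;D\wedge D)$.
\end{proof}

The group $\Theta(\pi,w)$ is annihilated by 2,
since the composite $D\wedge D\to D\otimes D\to D\wedge D$ is multiplication
by 2. It is trivial if $\pi$ is a $PD_3$-group.
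By analogy with \S5 one might expect it to be detected by the Wu class,
but this is not so.

\begin{theorem}\label{example}
Let $\pi=(F\times\Z)\rtimes\Z$, where $F$ is free on $a$ and $b$,
the central factor of $F\times\Z$ is generated by $z$,
and the stable letter $t$ inverts each of $a$, $b$ and $z$.
Then $\pi$ is a $3$-dimensional duality group and $\Theta(\pi,1)$ is infinite.
If $X$ is a closed spin $4$-manifold with fundamental group $\pi$ then
infinitely many members of $\M(X)$ have $v_2=0$.
\end{theorem}

\begin{proof}
We have $\pi=F\rtimes G$, where $G=\langle z,t\rangle$ is the Klein bottle
group. Let $\alpha$ be the involution of $F$ which inverts $a$ and $b$.
It fixes only the identity.
The group $\pi$ acts on the Cayley tree $\mathcal{T}$ of $F$,
with $z$ acting trivially and $t$ acting through $\alpha$,
and it acts on $\mathbb{R}^2$ through $G$.
The product action is free and cocompact.
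Hence $\pi$ is a 3-dimensional duality group,
and $D$ is $U=H^1_c(\mathcal{T};\Z)$, twisted by a sign character.
The signs cancel in $D\otimes D$ and $D\wedge D$, so we may work with $U$.

For $m\geq1$ let $\ell_m$ be the line in $\mathcal{T}$ with vertices $a^mb^k$,
$k\in\Z$.
Summing a cochain over the edges of $\ell_m$ gives a homomorphism $f_m:U\to\F$.
Let
\[
\omega_m(u\otimes u')=\sum_{g\in F}f_m(gu)f_m(tgu').
\]
The sum is finite, because $F$ acts freely on edges and only finitely many
edges of $\ell_m$ lie within a given distance of $t\ell_m$.
Clearly $\omega_m$ is $F$-invariant.
Substituting $\alpha(g)$ for $g$ gives
$\omega_m(u'\otimes u)=\omega_m(tu\otimes tu')$. Moreover,
\[
\omega_m(u\otimes tu)=\sum_{g\in F}f_m(gu)f_m(\alpha(g)u)=f_m(u),
\]
since the terms for $g$ and $\alpha(g)$ cancel when $g\not=1$.
Define $\psi_m:H_0(F;U\wedge U)\to\F$ by
$\psi_m(u\wedge u')=\omega_m(u\otimes u')+\omega_m(u'\otimes u)$.

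If $z$ acts trivially on a $G$-module $A$ then
$H_2(G;A)=\{v\in A\mid tv=-v\}$.
Thus for $A=U\otimes U$ and $A=U\wedge U$ there are compatible edge
homomorphisms
\[
H_2(\pi;A)\to H_2(G;H_0(F;A))\leq H_0(F;A).
\]
If $v\in H_0(F;U\otimes U)$ and $tv=-v$ then the value of $\psi_m$ on the image
of $v$ is $\omega_m(v)+\omega_m(tv)=0$.
Hence $\psi_m$ induces a homomorphism $\Theta(\pi,1)\to\F$.
Let $u_k\in U$ be the class of an edge of $\ell_k$.
Then $u_k\wedge tu_k\in H_2(G;U\wedge U)$, and so defines an element of
$H_2(\pi;U\wedge U)$.
On this element $\psi_m$ has the value $f_m(u_k)+f_m(tu_k)$,
which is 1 if $m=k$ and 0 otherwise. Therefore $\Theta(\pi,1)$ is infinite.

Finally, $H^2(B;\F)$ is finite, so the elements $\delta\in R$ such that
$\langle u^2,i\delta\rangle=0$ for all $u\in H^2(B;\F)$ form a subgroup of
finite index. This has infinite image in $R/S(N)$,
and if $v_2(X)=0$ then the corresponding complexes all have $v_2=0$.
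\end{proof}

\section{duality groups of higher dimension}

In this section $\pi$ is a duality group of dimension $n\geq4$.
Then $\wt\lambda:\Pi\to\Pi^\dagger$ is an isomorphism,
so $\Pi$ is torsion free and $\Pi^\pi=0$.
Let $J$ and $W$ be the modules of 2-cycles and 2-boundaries of $C_*$,
and let $Z_1=C_2/J$ and $Z_0=\Ker(C_0\to\Z)$.
Then $\Pi=J/W$, and $0\to C_4\to C_3\to W\to0$ is exact.
As $W$ is free abelian this sequence remains exact on tensoring with any module
$A$. Using Poincar\'e duality in $X$, we obtain
\begin{equation}\label{W}
\begin{gathered}
H_p^w(\pi;W\otimes A)=0\text{ for }p\geq2,\qquad
H_1^w(\pi;W\otimes A)\cong H_4^w(X;A)\cong A^\pi,\\
\Ker(W\otimes_\pi A\to C_2\otimes_\pi A)\cong H_3^w(X;A)\cong H^1(\pi;A).
\end{gathered}
\end{equation}

\begin{lemma}\label{low}
$H^1(\pi;J)=H^1(\pi;\Pi)=0$, and $H^2(\pi;\Pi)$ embeds in $(E^4\Z)^\pi$.
\end{lemma}

\begin{proof}
We have $H^p(\pi;C_q)=0$ for $p\leq3$ and all $q$.
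Hence $H^1(\pi;J)\cong Z_1^\pi=0$ and $H^1(\pi;Z_1)\cong Z_0^\pi=0$.
Let $M=C_2/W$. The resolution $0\to C_4\to C_3\to C_2\to M\to0$ gives
$H^1(\pi;M)=0$ and
\[
H^2(\pi;M)\cong\Ker\bigl(H^4(\pi;C_4)\to H^4(\pi;C_3)\bigr)\cong
H_4^w(X;E^4\Z)\cong(E^4\Z)^\pi.
\]
Now use the exact sequence $0\to\Pi\to M\to Z_1\to0$.
\end{proof}

Let $N_0$ be the kernel of $j:\Pi\otimes_\pi\Pi\to H_2^w(X;\Pi)$,
and let $R_0=T^{-1}(N_0)$.

\begin{lemma}\label{R0}
$R_0\cong H_6(\pi;\F)$. If $n=4$ then also
$H_1^w(\pi;\Pi\otimes\Pi)=H_2^w(\pi;\Gamma(\Pi))=0$.
\end{lemma}

\begin{proof}
We compare $\Pi$ with $J$, and write $H_p(A)$ for $H_p^w(\pi;A)$.
Let $A_\otimes$, $A_\Gamma$, $A_\wedge$ and $A_\odot$ be the kernels of the
epimorphisms obtained by applying the four quadratic functors to $J\to\Pi$.
There is an exact sequence
\[
0\to W\otimes J\to A_\otimes\to\Pi\otimes W\to0.
\]
Since $J^\pi=\Pi^\pi=0$, it follows from (\ref{W}) that $H_p(A_\otimes)=0$ for
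$p\geq1$.
The sequences (\ref{s1})--(\ref{s3}) induce short exact sequences of kernels,
the first of which ends in $W/2W$.
As $H_p(W/2W)=0$ for $p\geq2$, these give
\[
H_p(A_\odot)\hookrightarrow H_p(A_\Gamma),\quad
H_p(A_\Gamma)\cong H_{p+1}(A_\wedge),\quad
H_p(A_\wedge)\cong H_{p+1}(A_\odot)
\]
for $p\geq1$. Thus $H_p(A_\Gamma)$ embeds in $H_{p+2}(A_\Gamma)$.
Since $c.d.\pi$ is finite, all of these groups are 0.
The sequences of kernels given by (\ref{s2}) and (\ref{s3}) therefore remain
exact on taking coinvariants. Hence

\smallskip
(a) {\it $T$ maps $(A_\Gamma)_\pi$ isomorphically onto the subgroup of
$(A_\otimes)_\pi$ fixed by $\tau$.}
\smallskip

The maps $\Pi\otimes_\pi W\to\Pi\otimes_\pi C_2$ and
$W\otimes_\pi J\to C_2\otimes_\pi J$ are injective,
by (\ref{W}) and Lemma \ref{low},
and $J\otimes_\pi C_2$ and $C_2\otimes_\pi J$ embed in $C_2\otimes_\pi C_2$.
Suppose that $\kappa\in(A_\otimes)_\pi$ has image 0 in $C_2\otimes_\pi C_2$.
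Then it has image 0 in $J\otimes_\pi C_2$, hence in $\Pi\otimes_\pi C_2$,
and hence in $\Pi\otimes_\pi W$.
So it comes from $W\otimes_\pi J$, and must be 0. Hence

\smallskip
(b) {\it the map $(A_\otimes)_\pi\to C_2\otimes_\pi C_2$ is injective.}
\smallskip

Let $N_J=\Ker(J\otimes_\pi J\to C_2\otimes_\pi C_2)$.
For any module $A$ the kernel of $J\otimes_\pi A\to C_2\otimes_\pi A$ is
naturally isomorphic to $H_3(A)$. In particular, $N_J=H_3(J)$.
This maps onto $H_3(\Pi)\leq J\otimes_\pi\Pi$, since $H_2(W)=0$.
An element of $J\otimes_\pi\Pi$ has image in $N_0$ if and only if it is a
boundary in $C_*\otimes_\pi\Pi$, that is,
if and only if it lies in the sum of $H_3(\Pi)$ and the image of
$W\otimes_\pi\Pi$. Thus $N_J$ maps onto $N_0$. With (b), this gives

\smallskip
(c) {\it the preimage of $N_0$ in $J\otimes_\pi J$ is
$N_J\oplus(A_\otimes)_\pi$.}
\smallskip

Both summands are invariant under $\tau$.
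Let $R_J=T^{-1}(N_J)\leq\Gamma(J)_\pi$.
If $\delta\in\Gamma(J)_\pi$ has image in $R_0$ then $T\delta$ is a $\tau$-fixed
element of this direct sum.
Its second component is $T\kappa$ for some $\kappa\in(A_\Gamma)_\pi$, by (a),
and then $\delta-\kappa\in R_J$. So $R_J$ maps onto $R_0$.
By (a) and (b), $R_J$ meets the image of $(A_\Gamma)_\pi$ trivially,
and so $R_J\cong R_0$.
But $R_J=\Ker(\Gamma(J)_\pi\to\Gamma(C_2)_\pi)\cong H_6(\pi;\F)$,
by Lemmas \ref{proj} and \ref{six}.

Finally, $H_1(J\otimes J)\cong H_7^w(K)$ maps onto $H_1(\Pi\otimes\Pi)$, by (b),
and $H_2(\Gamma(J))\cong H_8(\pi;\F)$ maps onto $H_2(\Gamma(\Pi))$,
since $H_1(A_\Gamma)=0$. These groups are 0 if $n=4$.
\end{proof}

\begin{theorem}\label{dim4}
Let $X$ be a $PD_4$-complex whose fundamental group $\pi$ is a duality group of
dimension $n\geq4$. Then $\M(X)$ is in bijection with $H_6(\pi;\F)$.
\end{theorem}

\begin{proof}
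If $H^2(\pi;\Pi)=0$ then $N=N_0$, by Lemma \ref{NR}, so $R=R_0$.
The result then follows from Theorem \ref{reduce} and Lemma \ref{R0}.

Suppose that $H^2(\pi;\Pi)\not=0$.
By Lemmas \ref{low} and \ref{farrell}, $\pi$ is a $PD_4$-group with orientation
character $w$, and $H^2(\pi;\Pi)\cong\Z$.
We must show that $\M(X)$ is a point.
Duality in $\pi$ gives $H_2^w(\pi;\Pi)\cong\Z$ and
$H_3^w(\pi;\Pi)\cong H^1(\pi;\Pi)=0$.
Since $H_5^w(K)=0$ and $H_4^w(K)\cong\Z$, it follows from (\ref{gysin}) that
$\mu_X=0$. Thus $\M(X)\cong R/S(N)$, by Theorems \ref{orbit} and \ref{reduce}.
The map $j$ is injective, so $N$ embeds in $H^2(\pi;\Pi)\cong\Z$,
by Lemma \ref{NR}.
The map $T$ is injective, since $R_0\cong H_6(\pi;\F)=0$.

Let $\theta$ generate $H^2(\pi;\Pi)$, and let
$y=(\theta\cup\theta)\cap[K]\in\Pi\otimes_\pi\Pi$. Then $\tau y=y$.
For each $z\in\Pi$ the element $y^\sharp(z)$ is the image of $y$ under
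$\wt\lambda(z)\otimes1$.
This is 0, since $\wt\lambda(z)$ carries $\theta$ into $H^2(\pi;\Lambda)=0$.
So $y\in N$.

We claim that $y$ is not in the image of $T$.
By (\ref{s2}) and duality, it suffices to show that $\theta\cup\theta$ has
nonzero image in $H^4(\pi;\Pi\wedge\Pi)$.
Represent $\theta$ by an equivariant singular cocycle on $\wt K$.
Steenrod's products \cite{St} give equivariant cochains $\theta\cup_1\theta$ and
$\theta\cup_2\theta$ with values in $\Pi\otimes\Pi$, such that
$(\theta\cup_2\theta)(\sigma)=\pm\theta(\sigma)\otimes\theta(\sigma)$ for each
2-simplex $\sigma$ and
\[
d(\theta\cup_2\theta)=\pm(1+\tau)(\theta\cup_1\theta),\qquad
d(\theta\cup_1\theta)=\pm(1-\tau)(\theta\cup\theta).
\]
The first equation says that $d(\gamma\circ\theta)=\pm S(\theta\cup_1\theta)$.
Hence the image of $\theta\cup\theta$ in $H^4(\pi;\Pi\wedge\Pi)$ is,
up to sign, the image of $\theta$ {\it mod} 2 under the connecting
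homomorphisms
\[
H^2(\pi;\Pi/2\Pi)\to H^3(\pi;\Pi\odot\Pi)\to H^4(\pi;\Pi\wedge\Pi)
\]
of (\ref{s1}) and (\ref{s3}).
These are injective, since $H^2(\pi;\Gamma(\Pi))=H^3(\pi;\Pi\otimes\Pi)=0$,
by Lemma \ref{R0} and duality.
The reduction of $\theta$ is nonzero, since $\Pi$ is torsion free and $\theta$
is not divisible by 2. This proves the claim.

In particular $y\not=0$, so $N\cong\Z$ and $\tau$ acts trivially on $N$.
Thus $T(R)$ is a proper subgroup of $N$ which contains $TS(N)=2N$.
Hence $T(R)=TS(N)$, and so $R=S(N)$.
\end{proof}

\begin{cor}\label{fourfive}
Let $X$ and $Y$ be $PD_4$-complexes whose fundamental groups are duality groups
of dimension $4$ or $5$.
Then every isomorphism of their quadratic $2$-types which carries $\mu_X$ to
$\mu_Y$ is induced by a homotopy equivalence.\qed
\end{cor}

If $n\geq5$ and $\delta\in R$ then $j(T\delta)=0$,
so $u\cap i\delta=0$ for all $u\in H^2(B;\F)$, by (\ref{cap}).
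All members of $\M(X)$ then have the same Wu class in $H^2(B;\F)$.
For instance, if $\pi=\Z^n$ with $n\geq3$ then $\M(X)$ has exactly
$2^{\binom{n}{6}}$ members, and Wu classes do not distinguish them.

\section{some questions}

\begin{enumerate}
\item The automorphisms of the quadratic 2-type which fix $\mu_X$ act on
$\M(X)$, by changing the marking.
Can this action fail to be transitive when $\pi=\Z^6$,
or when $\pi$ is the group of Theorem \ref{example}?

\item If $X$ is a closed 4-manifold,
which members of $\M(X)$ are represented by manifolds?

\item For which 3-dimensional duality groups is $\Theta(\pi,w)$ finite?

\item Is there a description of $\M(X)$ for all groups of finite cohomological
dimension which contains Theorems \ref{dim3} and \ref{dim4}?
\end{enumerate}

\begin{thebibliography}{HKPR}

\bibitem[BB]{BB} Baues, H.-J. and Bleile, B.
Poincar\'e duality complexes in dimension four,
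Algebr. Geom. Topol. 8 (2008), 2355--2389.

\bibitem[Br]{Br} Brown, K. S. {\it Cohomology of Groups},
Graduate Texts in Mathematics 87, Springer-Verlag (1982).

\bibitem[CH]{CH} Cavicchioli, A. and Hegenbarth, F.
On the homotopy classification of 4-manifolds having the fundamental group of
an aspherical 4-manifold, Osaka J. Math. 37 (2000), 859--871.

\bibitem[Fa]{Fa} Farrell, F. T. Poincar\'e duality and groups of type (FP),
Comment. Math. Helv. 50 (1975), 187--195.

\bibitem[HK]{HK} Hambleton, I. and Kreck, M.
On the classification of topological 4-manifolds with finite fundamental group,
Math. Ann. 280 (1988), 85--104.

\bibitem[HKT]{HKT} Hambleton, I., Kreck, M. and Teichner, P.
Topological 4-manifolds with geometrically two-dimensional fundamental groups,
J. Topol. Anal. 1 (2009), 123--151.

\bibitem[Hi04]{Hi04} Hillman, J. A.
$PD_4$-complexes with free fundamental group,
Hiroshima Math. J. 34 (2004), 295--306.

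\bibitem[Hi]{Hi} Hillman, J. A.
$PD_4$-complexes and 2-dimensional duality groups, arXiv:1303.5486.

\bibitem[Hi26]{Hi26} Hillman, J. A.
$PD_4$-complexes with $\pi_2$ a projective $\Z[\pi_1]$-module,
arXiv:2606.29356.

\bibitem[HKPR]{HKPR} Hillman, J. A., Kasprowski, D., Powell, M. and Ray, A.
Homotopy classification of 4-manifolds with 3-manifold fundamental group,
arXiv:2508.07504.

\bibitem[MW]{MW} Mac Lane, S. and Whitehead, J. H. C.
On the 3-type of a complex, Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 41--48.

\bibitem[Pa]{Pa} Pavlov, K. V.
Homotopy classification of 4-manifolds with fundamental group
$\Z/p\rtimes\Z$, arXiv:2608.03245.

\bibitem[St]{St} Steenrod, N. E.
Products of cocycles and extensions of mappings,
Ann. of Math. 48 (1947), 290--320.

\bibitem[Ts]{Ts} Tsukiyama, K.
Self-homotopy-equivalences of a space with two nonvanishing homotopy groups,
Proc. Amer. Math. Soc. 79 (1980), 134--138.

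\bibitem[Wa66]{Wa66} Wall, C. T. C. Finiteness conditions for CW complexes II,
Proc. Roy. Soc. Ser. A 295 (1966), 129--139.

\bibitem[Wa67]{Wa67} Wall, C. T. C. Poincar\'e complexes I,
Ann. of Math. 86 (1967), 213--245.

\bibitem[Wh]{Wh} Whitehead, J. H. C. A certain exact sequence,
Ann. of Math. 52 (1950), 51--110.

\end{thebibliography}

\end{document}
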